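\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\inj}{\operatorname{inj}}
\newcommand{\aniso}{\operatorname{aniso}}
\newcommand{\dd}{\mathrm{d}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi*}{Definition}
\newtheorem*{rema*}{Remark}

\title{Anisometry of maps and azimuthal symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner determined how close to an isometry a map from a ball to a less
curved manifold can be, for general, volume-preserving, conformal and
quasiconformal maps. We give a short proof of his four theorems, with their
equality cases. The first follows from Gauss's law. The other three follow from
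a single symmetrization, which averages the Jacobian over concentric spheres.
\end{abstract}

\maketitle

\section{Introduction}

A map from a ball to a less curved manifold has to stretch or shrink some
lengths. By how much? For maps from a spherical cap to the plane, the answer is
due to Milnor \cite{Milnor}, whose further problem on convex regions was
recently solved by Petrunin \cite{Petrunin}. Kloeckner \cite{Kloeckner}
answered the question for balls of any dimension under curvature bounds, and
found the best map in each of four classes. The theorems below are his; our
purpose is to simplify their proof.

\subsection{Stretch and anisometry}

Let $M$ and $N$ be complete Riemannian manifolds of dimension $n\ge2$, and let
$\varphi$ be a $C^1$ embedding into $N$ of a closed ball
$B=B(x,\alpha)\subset M$. Given positive numbers $\sigma_1,\sigma_2$ such that
\begin{equation}\label{eq:stretch}
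\sigma_1|v|\le|D\varphi(v)|\le\sigma_2|v|\qquad\text{for all }v\in TB,
\end{equation}
the \emph{anisometry} of $\varphi$ is
\[\aniso(\varphi)=|\log\sigma_1|+|\log\sigma_2|.\]
Our lower bounds hold for any such pair, in particular for the bi-Lipschitz
constants used in \cite{Kloeckner}. For the optimal maps we take the best
constants in \eqref{eq:stretch}, which gives the values computed there.

The map is \emph{$Q$-quasiconformal} if at every point the greatest stretch of
$D\varphi$ is at most $Q$ times the least. The case $Q=1$ is that of conformal
maps.

\subsection{Azimuthal maps}

Let $X_\kappa$ be the simply connected space of constant curvature $\kappa$,
and $B_\kappa(t)$ a ball of radius $t$ in it. We write $\sin_\kappa$ for the
solution of $f''+\kappa f=0$, $f(0)=0$, $f'(0)=1$, and
$\tan_\kappa=\sin_\kappa/\sin_\kappa'$. The ball $B_\kappa(t)$ has volume
$V_\kappa(t)$ and boundary area $A_\kappa(t)=\omega\sin_\kappa^{n-1}t$, where
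$\omega$ is the area of the unit sphere. When $\kappa\le0$, both
$1/\sqrt\kappa$ and $|X_\kappa|$ stand for $+\infty$.

\begin{defi*}
The \emph{azimuthal} map $B_\rho(\alpha)\to X_\kappa$ with distance function $R$
is the map $(t,u)\mapsto(R(t),u)$ in polar coordinates. Its radial stretch is
$R'$ and its tangential stretch is
\[T(t)=\frac{\sin_\kappa R(t)}{\sin_\rho t}.\]
\end{defi*}

For $\kappa<\rho$ and $\alpha<\pi/\sqrt\rho$, we consider four such maps.
\begin{enumerate}
\item[(a)] \emph{Linear}: $R(t)=\sigma t$.
\item[(b)] \emph{Volume-preserving}: $V_\kappa(R(t))=V_\rho(t)$, so that
  $R'=T^{1-n}$.
\item[(c)] \emph{Conformal}: $\tan_\kappa(R(t)/2)=\sigma\tan_\rho(t/2)$, so that
  $R'=T$.
\item[(d)] \emph{$Q$-quasiconformal}, $Q>1$: $R(t)=\sigma t$ until the first time
  $\beta$ at which $T=Q\sigma$, and $R'=T/Q$ afterwards. We set $\beta=\alpha$ if
  there is no such time in $[0,\alpha]$.
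\end{enumerate}
In (a), (c) and (d) we take $\sigma=1$ if $\kappa\ge0$. If $\kappa<0$, we take
$\sigma\in(0,1)$ such that $T(\alpha)=1$; the map is then isometric on the
boundary sphere. This is possible because $R(\alpha)$ is continuous in $\sigma$,
tends to $0$ with $\sigma$, and lies in $[\alpha,+\infty]$ for $\sigma=1$.

We call $\varphi$ a \emph{copy} of an azimuthal map $\bar\varphi$ if isometries of
the sources and of the images conjugate $\varphi$ to $\bar\varphi$. When
$\kappa=0$ we also allow a multiple $c\bar\varphi$ whose constants still satisfy
$\sigma_1\le1\le\sigma_2$, since it has the same anisometry.

\subsection{Description of the results}

Throughout the paper we assume
\[\Ric_M\ge(n-1)\rho,\qquad \kappa<\rho,\qquad \alpha\le\inj(x),\qquad
  \alpha<\pi/\sqrt\rho.\]
The last condition is only there for the azimuthal maps to be defined.

\begin{theo}[General maps]\label{theo:general}
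Let $\bar\varphi$ be the map \textup{(a)}. Assume that $N$ has sectional curvature
$K_N\le\kappa$ and that
\begin{equation}\label{eq:A1}
\alpha\, e^{\aniso(\bar\varphi)}\le\min\Big(\inj(N),\frac{\pi}{2\sqrt\kappa}\Big).
\end{equation}
Then $\aniso(\varphi)\ge\aniso(\bar\varphi)$, with equality only if $\varphi$ is a
copy of $\bar\varphi$.
\end{theo}

The bound is $\log(\sin_\kappa\alpha/\sin_\rho\alpha)$ if $\kappa\ge0$, and
$\log(1/\sigma)$ if $\kappa<0$.

\begin{rema*}
Condition \eqref{eq:A1} is the one that defines the radius $A_1$ of
\cite{Kloeckner}, up to a misprint: for $\kappa>0$, the quotient
$\sin_\kappa\alpha/\sin_\rho\alpha$ appears there upside down. The proof given
there needs \eqref{eq:A1}, and so does the statement. Indeed, for $M=X_\rho$ and
$N=X_{\rho/4}$ the printed condition allows $\alpha\to\pi/\sqrt\rho$. The bound
then tends to infinity, whereas the homothety has anisometry $\log4$.
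\end{rema*}

Define $I_\kappa$ by $I_\kappa\circ V_\kappa=A_\kappa$. We say that $N$
\emph{satisfies the isoperimetric inequality of $X_\kappa$} if
$|\partial\Omega|\ge I_\kappa(|\Omega|)$ for all bounded domains $\Omega\subset N$
of volume less than $|X_\kappa|$. By approximation, it is enough to ask this of
smooth domains. The inequality is \emph{rigid} if every domain achieving equality
is isometric to a ball of $X_\kappa$. According to the recent preprints
\cite{OpenAI,ADNR}, both properties hold when $N$ is simply connected and
$K_N\le\kappa\le0$. We keep them as hypotheses and do not use these works.

\begin{theo}[Volume-preserving maps]\label{theo:volume}
Let $\bar\varphi$ be the map \textup{(b)}, and assume that $N$ satisfies the
isoperimetric inequality of $X_\kappa$. If $\varphi$ preserves volume, then
$\aniso(\varphi)\ge\aniso(\bar\varphi)$.

If the isoperimetric inequality is rigid, equality implies that $B$ and
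$\varphi(B)$ are isometric to $B_\rho(\alpha)$ and $B_\kappa(R(\alpha))$. Between
these two balls there are uncountably many optimal maps, no two of them conjugated
by isometries.
\end{theo}

\begin{theo}[Conformal and quasiconformal maps]\label{theo:qc}
Let $\bar\varphi$ be the map \textup{(c)} if $Q=1$ and the map \textup{(d)} if
$Q>1$. Assume that $N$ satisfies the isoperimetric inequality of $X_\kappa$ and that
\begin{equation}\label{eq:A3}
e^{n\aniso(\bar\varphi)}\,V_\rho(\alpha)\le\tfrac12|X_\kappa|.
\end{equation}
If $\varphi$ is $Q$-quasiconformal, then $\aniso(\varphi)\ge\aniso(\bar\varphi)$.
If the isoperimetric inequality is rigid, equality holds only if $\varphi$ is a
copy of $\bar\varphi$.
\end{theo}

\begin{rema*}
This statement gathers the third and fourth theorems of \cite{Kloeckner}.
Condition \eqref{eq:A3} is empty for $\kappa\le0$ and always holds for small
$\alpha$. For $Q=1$ it defines the radius $A_3$ of that paper, and for $Q>1$ it
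makes the radius $A_4$ explicit.
\end{rema*}

In \cite{Kloeckner}, general, volume-preserving and quasiconformal maps each have
their own geometric estimate. The last one comes from integrating a differential
inequality in closed form. Except for volume-preserving maps, the estimate must
then be minimized over $\sigma_1$, according to the sign of $\kappa$.

Here we replace $\varphi$ by the azimuthal map that has the same mean Jacobian on
each sphere. One chain of inequalities (Proposition \ref{prop:sym}) bounds its
tangential stretch by that of $\varphi$. Theorem \ref{theo:volume} follows at once,
and Theorem \ref{theo:qc} follows from the monotonicity of one quotient. For
Theorem \ref{theo:general}, the idea of comparing boundary areas remains Milnor's,
but we read it off the divergence theorem. All the minimizations are replaced by
one convexity inequality (Lemma \ref{lemm:scale}), and one lemma identifies the
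extremal maps in Theorems \ref{theo:general} and \ref{theo:qc}.

Several ingredients come from earlier work. A radial symmetrization of maps of
Euclidean annuli was introduced in elasticity by Sivaloganathan and Spector
\cite{SS}. Combining Bishop's inequality with the concavity of $I_\kappa$ is an idea
of Morgan and Johnson \cite{MJ}, which \cite{Kloeckner} applies to volume-preserving
maps. Combining isoperimetry with H\"older's inequality for quasiconformal maps goes
back to Gromov \cite{Gromov}, and is also the method of \cite{Kloeckner}. Lemma
\ref{lemm:scale} is akin to a rescaling used there for conformal maps. What we add
is the observation that, on a curved ball, averaging the Jacobian makes these
arguments into one.

\subsubsection*{Organization of the paper}
Section \ref{sec:toolbox} collects elementary tools. Sections \ref{sec:general},
\ref{sec:volume} and \ref{sec:qc} prove the three theorems in order; the
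symmetrization is in Section \ref{sec:volume}.

\section{Toolbox}\label{sec:toolbox}

\subsection{Notations and comparison theorems}

We write $B(t)$ and $S(t)$ for the ball and the sphere of center $x$ and radius $t$,
and set $y=\varphi(x)$. If $\alpha=\inj(x)$, the sphere $S(\alpha)$ may be singular.
Integrals over it are then taken in polar coordinates, inequalities extend to
$t=\alpha$ by continuity, and isometries refer to open balls.

We use two classical theorems, for which see \cite[\S III.4]{Chavel}.

\emph{Bishop's theorem.} The ratio $\delta(t)=|S(t)|/A_\rho(t)$ is non-increasing
and tends to $1$ as $t\to0$. If $\delta(\alpha)=1$, then $B$ is isometric to
$B_\rho(\alpha)$.

\emph{G\"unther's theorem.} Write the volume of $N$ as $j\,\dd s\,\dd u$ in polar
coordinates at $y$. If $K_N\le\kappa$ and $s<\min(\inj(y),\pi/\sqrt\kappa)$, then
$j\ge\sin_\kappa^{n-1}s$. If the sphere of radius $s$ has area $A_\kappa(s)$, then
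the ball it bounds is isometric to $B_\kappa(s)$.

\subsection{Geometry of the four azimuthal maps}

The next lemma only serves to compute $\aniso(\bar\varphi)$.

\begin{lemm}\label{lemm:models}
For each of the maps \textup{(a)--(d)}, we have $T'>0$ on $(0,\alpha)$.
\end{lemm}

\begin{proof}
We have $T=\sigma\sin_{\kappa\sigma^2}t/\sin_\rho t$ as long as $R=\sigma t$, and in
case (c)
\[T=\sigma\,\frac{1+\rho\tan_\rho^2(t/2)}{1+\kappa\sigma^2\tan_\rho^2(t/2)}.\]
Moreover $\kappa\sigma^2<\rho$. This is clear for $\kappa\ge0$; for $\kappa<0$, the
formulas would otherwise give $T\le\sigma<1$ on $[0,\alpha]$. This settles (c), and
shows that $T'>0$ for small $t>0$ in (a) and (d). The same holds in (b), where
$T=1+\frac{\rho-\kappa}{2(n+2)}t^2+O(t^4)$.

Suppose that in one of these three cases $T'$ has a first positive zero, and take
derivatives from the left at that point. There $R'$ is $\sigma$, $T^{1-n}$ or $T/Q$,
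so $R''=0$; also $T>R'$, because $T>T(0)$. Differentiating
$\sin_\kappa R=T\sin_\rho t$ once and squaring, then differentiating it twice, we get
\[T^2-R'^2=(\rho-\kappa R'^2)\,T^2\sin_\rho^2t,\qquad T''=(\rho-\kappa R'^2)\,T.\]
Hence $T''>0$, which is impossible since $T'$ is positive to the left.
\end{proof}

Let $a$ and $b$ be the least and greatest stretches of $\bar\varphi$. By the lemma,
\[b=T(\alpha),\qquad a=R'(\alpha)\ \text{ in case (b)},\qquad
  a=\sigma\ \text{ otherwise}.\]
Thus $a\le1\le b$ and $\aniso(\bar\varphi)=\log(b/a)>0$. The lemma also shows that
(d) is $Q$-quasiconformal, and that it is $C^1$ but not $C^2$ when $\beta<\alpha$.

\subsection{Choice of scale}\label{sec:scale}

To prove Theorems \ref{theo:general} and \ref{theo:qc}, we may assume
$\aniso(\varphi)\le\aniso(\bar\varphi)$. Replacing $\sigma_1$ by $\min(\sigma_1,1)$
and $\sigma_2$ by $\max(\sigma_2,1)$ preserves \eqref{eq:stretch} and does not
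increase the anisometry. So we assume
\begin{equation}\label{eq:normal}
\sigma_1\le1\le\sigma_2,\qquad \sigma_2\le cb,\qquad\text{where } c=\sigma_1/a,
\end{equation}
and we have to show that $\sigma_2=cb$ and that $\varphi$ is a copy of $\bar\varphi$.

If $\kappa\ge0$, then $a=1$, so $c\le1$, and $\sin_\kappa$ is concave on
$[0,\pi/\sqrt\kappa)$. If $\kappa<0$, then $b=1$, so $c\ge1$, and $\sin_\kappa$ is
convex. In both cases
\begin{equation}\label{eq:convex}
\sin_\kappa(cR)\ge c\sin_\kappa R\qquad\text{on }(0,\alpha],
\end{equation}
and the inequality is strict unless $c=1$ or $\kappa=0$.

\begin{lemm}\label{lemm:scale}
Assume \eqref{eq:normal}, and let $s$ satisfy
$cR(\alpha)\le s\le\frac\pi{2\sqrt\kappa}$ and
$\sin_\kappa s\le\sigma_2\sin_\rho\alpha$. Then
\[s=cR(\alpha),\qquad \sin_\kappa s=\sigma_2\sin_\rho\alpha,\qquad \sigma_2=cb,\]
and $c=1$ unless $\kappa=0$.
\end{lemm}

\begin{proof}
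There must be equality throughout
\[\sigma_2\sin_\rho\alpha\ge\sin_\kappa s\ge\sin_\kappa(cR(\alpha))
  \ge c\sin_\kappa R(\alpha)=cb\sin_\rho\alpha\ge\sigma_2\sin_\rho\alpha.\qedhere\]
\end{proof}

\subsection{Recognizing an azimuthal map}

\begin{lemm}\label{lemm:rigid}
Let $f$ be a $C^1$ function on $[0,\alpha]$ with $f(0)=0$ and $f'>0$. Assume that
$B$ and $\varphi(B)$ are isometric to $B_\rho(\alpha)$ and $B_\kappa(f(\alpha))$, and
that $|D\varphi(v)|\ge f'(t)|v|$ for all $t$ and all $v$ based on $S(t)$. Then
$\varphi$ is conjugated by isometries to the azimuthal map with distance function $f$.
\end{lemm}

\begin{proof}
For a path $\gamma$ in $B$ from $x$ to $S(\alpha)$, set $t=d(x,\gamma)$. Then
\[\operatorname{length}(\varphi\circ\gamma)\ge\int f'(t)\,|\gamma'|
  \ge\int f'(t)\,t'=f(\alpha).\]
So $y$ is the center of the ball $\varphi(B)$. When $\varphi\circ\gamma$ is a radius
of that ball, both inequalities are equalities: $\gamma$ runs along a radius of $B$,
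and $f(t)$ is the arclength of $\varphi\circ\gamma$. Hence for each unit vector $w$ at
$y$ there is a unit vector $u$ at $x$ with
$\varphi(\exp_x tu)=\exp_y(f(t)w)$ for all $t$. Differentiating at $t=0$ gives
$u=f'(0)D\varphi_x^{-1}(w)$. So $w\mapsto u$ is linear and preserves unit vectors,
and is therefore an isometry.
\end{proof}

\section{General maps}\label{sec:general}

\begin{proof}[Proof of Theorem \ref{theo:general}]
Assume \eqref{eq:normal}. Then $\sigma_2\le b/a$, so \eqref{eq:A1} gives
$\sigma_2\alpha\le\min(\inj(y),\frac\pi{2\sqrt\kappa})$. Let $s$ be the distance to
$y$ in $N$. On $\Sigma=\varphi(S(\alpha))$ we have
$\sigma_1\alpha\le s\le\sigma_2\alpha$. Indeed the image of a radius has length at
most $\sigma_2\alpha$, and any path from $y$ to $\Sigma$ begins with the image of a
path from $x$ to $S(\alpha)$.

The field $\nabla s/j$ is divergence-free away from $y$, and has flux $\omega$ through
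small spheres around $y$. It therefore has flux $\omega$ through $\varphi(S(t))$ for
all $t<\alpha$. By G\"unther's theorem its norm is at most $\sin_\kappa^{1-n}s$.
Letting $t\to\alpha$ and using Bishop's theorem, we get
\begin{equation}\label{eq:flux}
\omega\le\int_\Sigma\frac1{\sin_\kappa^{n-1}s}
 \le\frac{|\Sigma|}{\sin_\kappa^{n-1}(\sigma_1\alpha)}
 \le\frac{\sigma_2^{n-1}\,\omega\sin_\rho^{n-1}\alpha}{\sin_\kappa^{n-1}(\sigma_1\alpha)}.
\end{equation}
Since $\sigma_1\alpha=cR(\alpha)$, Lemma \ref{lemm:scale} applies to this number. It
gives $\sigma_2=cb$, which proves the bound, and it shows that \eqref{eq:flux}
consists of equalities.

The last equality gives $\delta(\alpha)=1$, so $B$ is isometric to $B_\rho(\alpha)$.
The second puts the closed hypersurface $\Sigma$ inside the sphere
$\{s=\sigma_1\alpha\}$, whose radius is less than $\sigma_2\alpha\le\inj(y)$. So
$\Sigma$ is that sphere and $\varphi(B)$ is the ball it bounds. As
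$|\Sigma|=A_\kappa(\sigma_1\alpha)$, this ball is isometric to
$B_\kappa(\sigma_1\alpha)$. Lemma \ref{lemm:rigid} with $f=cR$, for which
$f'=\sigma_1$, shows that $\varphi$ is a copy of $\bar\varphi$.
\end{proof}

\begin{rema*}
The bound uses only $j\ge\sin_\kappa^{n-1}s$. It therefore holds under the candle
condition of \cite[Section 3]{Kloeckner}, which is weaker than $K_N\le\kappa$. We used
the sectional curvature once more, to see that an optimal image has constant
curvature. That section asserts this last point under the candle condition alone; we
prove it under $K_N\le\kappa$, the hypothesis of the theorem in the introduction of
\cite{Kloeckner}.
\end{rema*}

\section{Volume-preserving maps}\label{sec:volume}

From now on $N$ satisfies the isoperimetric inequality of $X_\kappa$. Let $J$ be the
Jacobian of $\varphi$ and $J_0$ the Jacobian of its restriction to $S(t)$, both taken
positive. Let $\langle\cdot\rangle_t$ denote the mean over $S(t)$.

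\begin{defi*}
The \emph{symmetrization} of $\varphi$ is the azimuthal map
$B_\rho(\alpha)\to X_\kappa$ whose Jacobian at distance $t$ from the center is
$\langle J\rangle_t$. Its distance function $r$ is given by
\[V_\kappa(r(t))=W(t):=\int_0^t\langle J\rangle_s\,A_\rho(s)\,\dd s,\]
so it exists as soon as $W(\alpha)<|X_\kappa|$. Its tangential stretch
$\tau=\sin_\kappa r/\sin_\rho t$ satisfies $r'\tau^{n-1}=\langle J\rangle_t$.
\end{defi*}

\begin{prop}\label{prop:sym}
If $W(\alpha)<|X_\kappa|$, then $\tau^{n-1}\le\langle J_0\rangle_t$ for all
$t\in(0,\alpha]$. Consequently:
\begin{enumerate}
\item[\textup{(i)}] $\tau\le\sigma_2$. If $\tau(\alpha)=\sigma_2$ and the isoperimetric
  inequality is rigid, then $B$ and $\varphi(B)$ are isometric to $B_\rho(\alpha)$ and
  $B_\kappa(r(\alpha))$.
\item[\textup{(ii)}] $r'\ge\sigma_1$.
\item[\textup{(iii)}] If $\varphi$ is $Q$-quasiconformal, then $Qr'\ge\tau$. If equality
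  holds at $t$, then $|D\varphi(v)|\ge r'(t)|v|$ for all $v$ based on $S(t)$.
\end{enumerate}
\end{prop}

\begin{proof}
The volume of $\varphi(B(t))$ is
$V=\int_0^t\langle J\rangle_s\,\delta(s)A_\rho(s)\,\dd s$, so Bishop's theorem gives
$\delta(t)W\le V\le W$. The function $I_\kappa$ vanishes at $0$ and is strictly concave,
since its derivative at $V_\kappa(s)$ is $(n-1)\sin_\kappa's/\sin_\kappa s$. Hence
\begin{equation}\label{eq:main}
|S(t)|\,\langle J_0\rangle_t=|\varphi(S(t))|\ge I_\kappa(V)\ge\frac VW\,I_\kappa(W)
  \ge\delta(t)A_\kappa(r)=|S(t)|\,\tau^{n-1}.
\end{equation}

Let $\lambda_1$ and $\lambda_2$ be the least and greatest stretches of $D\varphi$ at a
point of $S(t)$, and $\nu$ the unit normal there. The quotient $J/J_0$ is the minimum of
$|D\varphi(\nu+v)|$ over all $v$ tangent to $S(t)$. So
\[J_0\le\lambda_2^{n-1}\qquad\text{and}\qquad J\ge\lambda_1J_0.\]

The first of these gives $\tau\le\sigma_2$. If $\tau(\alpha)=\sigma_2$, then
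\eqref{eq:main} consists of equalities at $t=\alpha$. Strict concavity forces $V=W$, so
$\delta\equiv1$, and $\varphi(B)$ is a domain of volume $V_\kappa(r(\alpha))$ achieving
isoperimetric equality. This proves (i).

The second gives
$r'\tau^{n-1}=\langle J\rangle_t\ge\sigma_1\langle J_0\rangle_t\ge\sigma_1\tau^{n-1}$,
which is (ii).

In (iii) we have $QJ\ge\lambda_2J_0\ge J_0^{n/(n-1)}$, so by Jensen's inequality
\[Qr'\tau^{n-1}\ge\big\langle J_0^{n/(n-1)}\big\rangle_t
  \ge\langle J_0\rangle_t^{n/(n-1)}\ge\tau^n.\]
Equality forces $J_0=\tau^{n-1}$ on all of $S(t)$, and then
$\lambda_1\ge\lambda_2/Q\ge\tau/Q=r'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:volume}]
Here $J=1$, so the symmetrization of $\varphi$ is $\bar\varphi$. By (i) and (ii),
\[\sigma_1\le R'(\alpha)=a\le1\le b=T(\alpha)\le\sigma_2.\]
This is the bound. Equality requires $\sigma_2=T(\alpha)$, and (i) then identifies the two
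balls.

To get other optimal maps, precompose $\bar\varphi$ with the volume-preserving twist
$(t,u)\mapsto(t,e^{\varepsilon\chi(t)Z}u)$, where $Z\ne0$ is a skew-symmetric matrix and
$\chi\ne0$ is smooth with compact support in $(0,\alpha)$. On that support the stretches of
$\bar\varphi$ lie in a compact subset of $(a,b)$, by Lemma \ref{lemm:models}. So the
anisometry is unchanged for small $\varepsilon\ge0$. The Dirichlet energy increases by a
positive multiple of $\varepsilon^2$, so no two of these maps are conjugated.
\end{proof}

\section{Conformal and quasiconformal maps}\label{sec:qc}

\begin{proof}[Proof of Theorem \ref{theo:qc}]
Assume \eqref{eq:normal}, and set $\beta=0$ if $Q=1$. Since $J\le\sigma_2^n\le(b/a)^n$,
condition \eqref{eq:A3} shows that the symmetrization exists and that
$r\le\frac\pi{2\sqrt\kappa}$. We compare $r$ with $cR$ through the quotient
\[q=\frac{\tan_\kappa(r/2)}{\tan_\kappa(cR/2)}.\]
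By Proposition \ref{prop:sym}(ii) we have $r(t)\ge\sigma_1t$. Since
$cR(\beta)=\sigma_1\beta$ and $cR'(0)=\sigma_1$, this gives
$\liminf_{t\to\beta}q\ge1$. The derivative of $\log\tan_\kappa(s/2)$ is
$1/\sin_\kappa s$. So for $t>\beta$, Proposition \ref{prop:sym}(iii) and
\eqref{eq:convex} give
\begin{equation}\label{eq:monotone}
(\log q)'=\frac{r'}{\sin_\kappa r}-\frac{cR'}{\sin_\kappa(cR)}
  \ge\frac1{Q\sin_\rho t}-\frac{R'}{\sin_\kappa R}=0.
\end{equation}
Hence $r(\alpha)\ge cR(\alpha)$. As $\tau(\alpha)\le\sigma_2$, Lemma \ref{lemm:scale}
applies to $s=r(\alpha)$. It gives $\sigma_2=cb$, which proves the bound, together with
$r(\alpha)=cR(\alpha)$ and $\tau(\alpha)=\sigma_2$.

Suppose now that the isoperimetric inequality is rigid. By Proposition \ref{prop:sym}(i),
$B$ and $\varphi(B)$ are isometric to $B_\rho(\alpha)$ and $B_\kappa(cR(\alpha))$. Since
$q(\alpha)=1$, we have $q=1$ on $(\beta,\alpha]$. There $r=cR$ and \eqref{eq:monotone} is an
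equality, so $Qr'=\tau$. Proposition \ref{prop:sym}(iii) then gives
$|D\varphi(v)|\ge cR'(t)|v|$ on $S(t)$ for $t>\beta$. The same holds for $t\le\beta$, where
$cR'=\sigma_1$. Lemma \ref{lemm:rigid} with $f=cR$ shows that $\varphi$ is a copy of
$\bar\varphi$.
\end{proof}

\end{document}
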